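\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{\mathrm{H}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Signs of Hecke eigenvalues in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cuspidal Siegel eigenforms of level one, of any degree $n$
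and of weight greater than $n$, have Hecke eigenvalues that change sign. The
eigenvalues are all positive if none of the Satake parameters
$\alpha_1,\dots,\alpha_n$ lies on the unit circle. Otherwise both signs occur
along the powers of almost every prime. This extends theorems of Breulmann and
Kohnen in degree two. We also prove, with no condition on the weight, that all
Hecke eigenvalues of an Ikeda lift are positive, which answers a question of
Addanki and Pitale.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke eigenvalues of an elliptic cusp form change sign infinitely often.
For Siegel cusp forms this can fail, and in degree two the failure is completely
understood. Breulmann~\cite{Br} showed that an eigenform of level one is a
Saito--Kurokawa lift exactly when all its eigenvalues are positive, and
Kohnen~\cite{Ko} showed that the eigenvalues of every other eigenform change
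sign infinitely often. Sign changes along the powers of a fixed prime were then
studied by Pitale and Schmidt~\cite{PS} and by Das and Kohnen~\cite{DK}.

These results use either the analytic continuation of the spinor $L$-function or
the explicit numerator of the local Hecke series. In general degree the first is
not known, and the second quickly becomes too complicated to use. Two questions
have therefore remained open:
\begin{itemize}
\item Are all the Hecke eigenvalues of an Ikeda lift positive?
\item Which eigenforms of degree $n$ have only positive eigenvalues, and do the
eigenvalues of all the others change sign infinitely often?
\end{itemize}
We answer the first question completely, and the second for all weights greater
than $n$.

We need some notation (see~\cite{AZ,CL} for background). Let
$\Gamma_n=\mathrm{Sp}_{2n}(\Z)$. Let $\Hf_k(\Gamma_n)$ be the set of cusp forms
of weight $k=(k_1\ge\dots\ge k_n)$ for $\Gamma_n$ which are eigenforms of the
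full Hecke algebra. Scalar-valued forms are those with $k_1=\dots=k_n$. The
operator $T(m)$ is the sum of the double cosets of all integral symplectic
similitudes of multiplier $m$. With its classical normalization, we write
$$
T(m)F=\lambda_F(m)\,m^{w/2}F,\qquad w=k_1+\dots+k_n-\tfrac12n(n+1).
$$
The function $\lambda_F$ is real-valued and multiplicative.

At each prime $p$, the form $F$ has Satake parameters
$\alpha_0,\alpha_1,\dots,\alpha_n$, normalized so that
\begin{equation}\label{eq-satake}
\alpha_0^2\alpha_1\cdots\alpha_n=1,\qquad
\lambda_F(p)=\alpha_0(1+\alpha_1)\cdots(1+\alpha_n).
\end{equation}
They are defined up to permutations of $\alpha_1,\dots,\alpha_n$ and the
substitutions
\begin{equation}\label{eq-weyl}
(\alpha_0,\alpha_i)\longmapsto(\alpha_0\alpha_i,\alpha_i^{-1}).
\end{equation}
We denote by $c_p(F)$ the multiset
$\{1,\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}\}$. It is stable under complex
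conjugation, because the Hecke operators are self-adjoint.

\subsection{The eigenvalues of Ikeda lifts}

Let $n$ be even, and let $f$ be a cuspidal eigenform of weight $2\kappa$ for
$\mathrm{SL}_2(\Z)$, with $\kappa\equiv n/2\pmod 2$. Ikeda~\cite{Ik1} attached
to $f$ a scalar-valued cuspidal eigenform $F$ of degree $n$ and weight
$\kappa+n/2$. For $n=2$ it is the Saito--Kurokawa lift.

The inequality $\lambda_F(p)>0$ is known from the work of Addanki~\cite{Ad} and
of Gun and Naik~\cite{GN}. For higher powers, the best result so far is due to
Addanki and Pitale~\cite{AP}, who prove that
$$
\lambda_F(p^r)>0\qquad\text{for all }r\ge1,\quad\text{provided }p>\tfrac72n^2.
$$
They expect the same at the remaining primes, and leave this open.

\begin{theorem}\label{th-ikeda}
Let $F$ be an Ikeda lift, of any degree and weight. Then $\lambda_F(m)>0$ for
all $m\ge1$.
\end{theorem}

\subsection{Positivity or oscillation}

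In general, everything depends on whether a Satake parameter lies on the unit
circle.

\begin{theorem}\label{th-main}
Let $n\ge1$, $k_n\ge n+1$ and $F\in\Hf_k(\Gamma_n)$. The number $s(F)$ of
indices $1\le i\le n$ with $|\alpha_i|=1$ is the same at every prime, and the
following holds.
\par
\emph{(1)} If $s(F)=0$, then $\lambda_F(m)>0$ for all $m\ge1$.
\par
\emph{(2)} If $s(F)\ge1$, then the sequence $(\lambda_F(p^r))_{r\ge1}$ changes
sign infinitely often for all primes $p\le x$ with at most
$O(x/(\log x)^{1+\delta})$ exceptions, where $\delta>0$ and the implied constant
depend on $F$. Moreover, each of the sets
$$
\{m\ge1\mid\lambda_F(m)>0\},\qquad\{m\ge1\mid\lambda_F(m)<0\}
$$
has positive lower density.
\end{theorem}

Thus the standard Euler factor of $F$ at $p=2$ already decides whether $F$ has a
negative eigenvalue. The constancy of $s(F)$ is a direct consequence of Arthur's
classification; the new statements are (1) and (2). For $n=2$, the forms with
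$s(F)=0$ are the Saito--Kurokawa lifts, so we recover the theorems of Breulmann
and Kohnen. We also obtain:

\begin{corollary}\label{cor}
Let $k_n\ge n+1$ and $F\in\Hf_k(\Gamma_n)$. If $n$ is odd, or if $F$ satisfies
the Ramanujan conjecture at one prime, then $\lambda_F(m)$ changes sign
infinitely often.
\end{corollary}

Unlike in degree two, positivity does not characterize Ikeda lifts. There is an
eigenform of degree $4$ and weight $12$ with
$$
c_p(F)=\{1,\ \beta^{\pm1}p^{\pm1/2},\ \gamma^{\pm1}p^{\pm1/2}\},
$$
where $\beta^{\pm1}$ and $\gamma^{\pm1}$ are the Satake parameters of the
elliptic eigenforms of weights $22$ and $18$ (see~\cite{Ik2,CL}). It is not an
Ikeda lift, and its eigenvalues are all positive by Theorem~\ref{th-main}.

\subsection{Method, remarks and open questions}

In degree one we have $\lambda_f(p^r)=\sin((r+1)\vartheta)/\sin\vartheta$, where
$\lambda_f(p)=2\cos\vartheta$. Positivity along the powers of $p$ therefore
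forces $\vartheta=0$. In degree $n$, we replace this formula by a determinant,
obtained from an identity of Macdonald. If no parameter lies on the unit circle,
Rouch\'e's theorem shows that the determinant cannot vanish
(Section~\ref{sec-ikeda}). If some do, we show that it oscillates, provided that
$p$ is large and the parameters avoid certain exact multiplicative relations
(Section~\ref{sec-local}). Galois representations exclude these relations for
almost all $p$ (Section~\ref{sec-global}). The continuation of the spinor
$L$-function is never needed.

Apart from Deligne's bound and the known Satake parameters of the lift, the proof
of Theorem~\ref{th-ikeda} is elementary. Theorem~\ref{th-main} rests on Arthur's
classification and on the Galois representations attached to self-dual cusp
forms. Part (1) also uses a theorem from a preprint of Ta\"{\i}bi~\cite{Ta}, for
the single purpose of fixing the sign of $\alpha_0$. Without it, our argument
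shows that $\lambda_F(p^r)$ is non-zero and has the sign of $\lambda_F(p)^r$.

We do not treat general eigenforms with $k_n\le n$. In case (2), we do not prove
that both signs occur at the primes themselves, or that they occur equally often
among the integers, and we give no bound for the first negative eigenvalue.

\section{Proof of Theorem \ref{th-ikeda}}\label{sec-ikeda}

Let $P_\mu(x_1,\dots,x_n;t)$ be the Hall--Littlewood polynomials. For $r\ge0$, put
$$
S_r(x_1,\dots,x_n;t)=\sum_{r\ge\mu_1\ge\dots\ge\mu_n\ge0}P_\mu(x_1,\dots,x_n;t).
$$
This is a symmetric polynomial in the $x_i$, with coefficients in $\Z[t]$ and
constant term $1$. Andrianov's computation of the spherical map gives
\begin{equation}\label{eq-hecke}
\lambda_F(p^r)=\alpha_0^{\,r}\,S_r(\alpha_1,\dots,\alpha_n;1/p)
\end{equation}
for any choice of the Satake parameters (see~\cite[Ch.~V, \S5]{Ma}
or~\cite[Prop.~1]{AP}). We shall prove:

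\begin{proposition}\label{pr-pos}
Let $0<t<1$. Let $x_1,\dots,x_n$ lie in the open unit disc and form a multiset
stable under complex conjugation. Then $S_r(x_1,\dots,x_n;t)>0$ for all $r\ge0$.
\end{proposition}

Theorem~\ref{th-ikeda} follows at once. Indeed, let $\beta^{\pm1}$ be the Satake
parameters of $f$ at $p$, so that $|\beta|=1$ by Deligne's theorem. Those of the
lift $F$ are
$$
\alpha_0=\beta^{-n/2},\qquad\alpha_i=\beta p^{\,i-(n+1)/2}\quad(1\le i\le n)
$$
(see~\cite{Sc} or~\cite[\S4]{AP}). We apply~\eqref{eq-weyl} for each $i>n/2$.
Then $\alpha_0$ becomes $p^{n^2/8}$, and the other parameters become
$\beta^{\pm1}p^{1/2-j}$ with $1\le j\le n/2$. By~\eqref{eq-hecke} and
Proposition~\ref{pr-pos}, we get $\lambda_F(p^r)>0$ for all $p$ and $r$. The
theorem follows by multiplicativity.

The proof of the proposition starts from Macdonald's identity
\cite[Ch.~III, \S5, Ex.~5]{Ma}
\begin{equation}\label{eq-mac}
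S_r(x_1,\dots,x_n;t)=\sum_{\eps\in\{\pm1\}^n}
\Phi(x_1^{\eps_1},\dots,x_n^{\eps_n})\prod_{i=1}^nx_i^{r(1-\eps_i)/2},
\end{equation}
where, for any number of variables,
$$
\Phi(y_1,\dots,y_m)=\prod_{i}\frac1{1-y_i}\prod_{i<j}\frac{1-ty_iy_j}{1-y_iy_j}.
$$
In a determinant of size $m$, the rows will be indexed by $1\le i\le m$ and the
columns by $0\le j<m$, unless we say otherwise. We write
$V(y_i)=\det(y_i^{\,j})$ for the Vandermonde determinant. The next lemma is a
simple rewriting of~\eqref{eq-mac}; the factor $R$ is included for use in
Section~\ref{sec-local}.

\begin{lemma}\label{lm-det}
Let $R$ be a rational function and put $E_j(x)=R(1/x)(x+t/x)^j$. Then, as
rational functions of $x_1,\dots,x_m$,
\begin{multline*}
\sum_{\eps\in\{\pm1\}^m}\Phi(x_1^{\eps_1},\dots,x_m^{\eps_m})
\prod_{i=1}^mR(x_i^{\eps_i})\,x_i^{r(1-\eps_i)/2}\\
=\frac1{V(x_i+x_i^{-1})}
\det\Bigl(\frac{E_j(1/x_i)-x_i^{r+1}E_j(x_i)}{1-x_i}\Bigr).
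\end{multline*}
\end{lemma}

\begin{proof}
Put $y_i=x_i^{\eps_i}$. We have
$$
\frac{1-ty_iy_j}{1-y_iy_j}
=\frac{(y_j^{-1}+ty_j)-(y_i^{-1}+ty_i)}{(y_j^{-1}+y_j)-(y_i^{-1}+y_i)},
$$
and the last denominator does not depend on $\eps$. Hence the term indexed by
$\eps$ is
$$
\frac1{V(x_i+x_i^{-1})}\det\Bigl(\frac{E_j(1/y_i)\,x_i^{r(1-\eps_i)/2}}{1-y_i}\Bigr).
$$
We sum over $\eps$ using linearity in each row, and note that
$x^r/(1-x^{-1})=-x^{r+1}/(1-x)$.
\end{proof}

We must allow the variables to coincide. Let $G_0,\dots,G_{m-1}$ be holomorphic
on an open set containing the roots of $Q(x)=\prod_{i\le m}(x-x_i)$. Each $G_j$
is congruent modulo $Q$ to a unique polynomial of degree less than $m$, namely
$$
\frac1{2\pi\ii}\oint G_j(u)\,\frac{Q(u)-Q(x)}{(u-x)Q(u)}\,du,
$$
where the contour surrounds the roots. We denote by $[G_0,\dots,G_{m-1}]_Q$ the
determinant of these polynomials in the basis $1,x,\dots,x^{m-1}$. By the
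integral formula, it is jointly continuous in the $x_i$ and in the $G_j$, for
locally uniform convergence. When the $x_i$ are distinct, we have
\begin{equation}\label{eq-bracket}
[G_0,\dots,G_{m-1}]_Q=\frac{\det(G_j(x_i))}{V(x_i)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr-pos}]
The function $u\mapsto S_r(ux_1,\dots,ux_n;t)$ is real and continuous on $[0,1]$,
and equals $1$ at $u=0$. It is therefore enough to show that $S_r$ does not
vanish under the hypotheses of the proposition.

For a polynomial $A$ of degree at most $2n-2$, write $A^*(x)=x^{2n-2}A(1/x)$. Put
$$
A_j(x)=x^{n-1}(x^{-1}+tx)^j,\qquad G_j=A_j-x^{r+1}A_j^*\qquad(0\le j<n),
$$
and $Q(x)=\prod_i(x-x_i)$. We apply Lemma~\ref{lm-det} with $R=1$ and multiply
the $i$-th row by $(1-x_i)x_i^{n-1}$. This gives
$$
S_r(x_1,\dots,x_n;t)\prod_i(1-x_i)\prod_{i<j}(x_ix_j-1)=[G_0,\dots,G_{n-1}]_Q,
$$
first for generic $x_i$, and then for all $x_i$ by continuity.

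Suppose that $S_r(x_1,\dots,x_n;t)=0$. Since $Q$ and the $G_j$ have real
coefficients, $Q$ divides a non-trivial real linear combination of the $G_j$. In
other words, there is a non-zero real polynomial $P$, of degree $e\le n-1$, such
that
\begin{equation}\label{eq-divides}
Q\ \text{ divides }\ G=A-x^{r+1}A^*,\qquad\text{where }A(x)=x^{n-1}P(x^{-1}+tx).
\end{equation}
If $P(X)=c\prod_{l\le e}(X-b_l)$, then
$$
A(x)=cx^{n-1-e}\prod_{l\le e}(1-b_lx+tx^2),\qquad
A^*(x)=cx^{n-1-e}\prod_{l\le e}(x^2-b_lx+t).
$$
These polynomials have the same order of vanishing at $0$, so $G\ne0$. The two
roots of $1-b_lx+tx^2$ have product $1/t>1$, so at most one of them is in the
open unit disc. Hence $A$ has at most $n-1$ zeros there, counted with
multiplicity.

Since $A$ is real, we have $|A^*|=|A|$ on the unit circle. Let $Z$ be the monic
polynomial whose zeros are those of $A$ on the circle, with the same
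multiplicities. Then $Z$ also divides $A^*$, and
$$
|x^{r+1}A^*/Z|=|A/Z|>0\qquad(|x|=1).
$$
By Rouch\'e's theorem, $(A-ux^{r+1}A^*)/Z$ has at most $n-1$ zeros in the open
disc when $0\le u<1$. Letting $u\to1$, Hurwitz's theorem gives the same bound for
$G/Z$, and so for $G$. But $Q$ has $n$ zeros in the open disc, which
contradicts~\eqref{eq-divides}.
\end{proof}

\begin{remark}\label{rm-boundary}
By continuity, $S_r\ge0$ for conjugation-stable multisets in the closed disc. For
instance, the tempered parameters $(\alpha_0,\alpha_1,\alpha_2)
=(1,e^{\ii\vartheta},e^{-\ii\vartheta})$ give no sign change at all. We cannot
rule out that the parameters of a given form approach such points very quickly
as $p$ grows. This is why the results of the next section have to be uniform.
\end{remark}

\section{Oscillation at a single prime}\label{sec-local}

By a \emph{torus} we mean a closed connected subgroup of $(\R/2\pi\Z)^s$. We use
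the same letter for a vector of $\R^s$ and its class modulo $2\pi$. The aim of
this section is the following local result.

\begin{proposition}\label{pr-osc}
Let $1\le s\le n$ and let $\T\subset(\R/2\pi\Z)^s$ be a torus. There is a number
$p_0=p_0(n,\T)$ with the following property. Let $F\in\Hf_k(\Gamma_n)$ and
$p\ge p_0$, and suppose that the Satake parameters of $F$ at $p$ satisfy:
\par
\emph{(a)} the $2n+1$ elements of $c_p(F)$ are distinct;
\par
\emph{(b)} $\alpha_i=e^{\ii\theta_i}$ for $i\le s$, where the multiples of
$\theta=(\theta_1,\dots,\theta_s)\in\R^s$ form a dense subgroup of $\T$;
\par
\emph{(c)} $|\alpha_i|\le p^{-1/2}$ for $i>s$, and $\alpha_{s+1}\cdots\alpha_n>0$.
\par\noindent
Then $(\lambda_F(p^r))_{r\ge1}$ changes sign infinitely often.
\end{proposition}

We call $\theta\in\R^s$ \emph{regular} if the $2s$ numbers $\pm\theta_i$ are
distinct modulo $2\pi$. The main tool is the next lemma, in which it is essential
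that $\eta$ does not depend on $\theta$.

\begin{lemma}\label{lm-osc}
Let $s\ge1$ and let $\T\subset(\R/2\pi\Z)^s$ be a torus. There exists $\eta>0$
with the following property. Let $\theta\in\R^s$ be regular, with class in $\T$.
Let $E_0,\dots,E_{s-1}$ be rational functions with real coefficients such that
$$
|E_j(x)-x^j|\le\eta\qquad(\tfrac12\le|x|\le2).
$$
Then the function
\begin{equation}\label{eq-W}
W(\varphi)=\det\bigl(\im\,(e^{\ii\varphi_i}E_j(e^{\ii\theta_i}))\bigr)
\end{equation}
takes both positive and negative values on at least one of the two sets $\T$ and
$\theta/2+\T$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr-osc}]
Put $t=1/p$. By (a), $\theta$ is regular and no denominator in~\eqref{eq-mac}
vanishes at $x_i=\alpha_i$. As $r\to\infty$ with $p$ fixed, the terms having
$\eps_l=-1$ for some $l>s$ tend to $0$. For the other terms we use
$$
\Phi(y_1,\dots,y_s,\alpha_{s+1},\dots,\alpha_n)
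=\Phi(\alpha_{s+1},\dots,\alpha_n)\,\Phi(y_1,\dots,y_s)\prod_{i\le s}R(y_i),
$$
where
$$
R(y)=\prod_{l>s}\frac{1-t\alpha_ly}{1-\alpha_ly}.
$$
The $\alpha_l$ with $l>s$ are the elements of $c_p(F)$ in the open disc, so they
are permuted by complex conjugation. Hence $R$ has real coefficients, and
$\Phi(\alpha_{s+1},\dots,\alpha_n)$ is real and non-zero.

Let $E_j(x)=R(1/x)(x+t/x)^j$. For $x=e^{\ii\vartheta}$ we have
$$
\frac{E_j(1/x)-x^{r+1}E_j(x)}{1-x}
=\frac{e^{\ii r\vartheta/2}}{\sin(\vartheta/2)}\,
\im\bigl(e^{\ii(r+1)\vartheta/2}E_j(e^{\ii\vartheta})\bigr).
$$
So~\eqref{eq-hecke} and Lemma~\ref{lm-det} give
\begin{equation}\label{eq-asymp}
\lambda_F(p^r)=\gamma^r\Bigl\{C\,W\Bigl(\frac{r+1}2\,\theta\Bigr)+o(1)\Bigr\}
\qquad(r\to\infty),
\end{equation}
where $W$ is given by~\eqref{eq-W}, $C$ is a non-zero real number independent of
$r$, and $\gamma=\alpha_0e^{\ii(\theta_1+\dots+\theta_s)/2}$.
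By~\eqref{eq-satake} and (c), we have
$\gamma^2=(\alpha_{s+1}\cdots\alpha_n)^{-1}>0$, so $\gamma$ is real.

By (c) again, $E_j(x)=x^j+O_n(p^{-1/2})$ for $\frac12\le|x|\le2$ and large $p$.
Thus Lemma~\ref{lm-osc} applies for $p\ge p_0$. The points $(r+1)\theta/2$ are
equidistributed in $\T$ when $r$ runs over odd integers, and in $\theta/2+\T$ when
$r$ runs over even integers. On each parity class $\gamma^r$ has a fixed sign.
By~\eqref{eq-asymp}, on at least one of the two classes $\lambda_F(p^r)$ takes
each sign infinitely often.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-osc}]
Suppose that there is no such $\eta$. Then there is a sequence of
counterexamples $\theta^{(\nu)}$, $E_j^{(\nu)}$, with associated functions
$W^{(\nu)}$, such that $E_j^{(\nu)}(x)\to x^j$ uniformly on the annulus. Adding
$2\pi$ to a coordinate of $\theta$ leaves $W$ unchanged and replaces its values
on $\theta/2+\T$ by their negatives. So we may assume that the $\theta^{(\nu)}$
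are bounded, and then that they converge to some $\theta^*\in\R^s$, whose class
lies in $\T$.

\medskip
\emph{First case: $\theta^*$ is regular.}
In this case we write $\theta$ for $\theta^*$. The functions $W^{(\nu)}$ converge
pointwise to
$$
Y(\varphi)=\det\bigl(\sin(\varphi_i+j\theta_i)\bigr),
$$
so it suffices to show that $Y$ takes both signs on $\T$. Put
$Y'=\partial Y/\partial\varphi_1$ and
$$
M(\varphi)=\det\bigl(\sin(\varphi_i+j\theta_i)\bigr)_{2\le i\le s,\ 0\le j\le s-2},
$$
with $M=1$ if $s=1$. We use the following Casoratian identity, of the kind
familiar from discrete Darboux transformations:
\begin{equation}\label{eq-caso}
Y'(\varphi)Y(\varphi+\theta)-Y(\varphi)Y'(\varphi+\theta)=K\,M(\varphi+\theta)^2,
\end{equation}
where
$$
K=\sin\theta_1\prod_{i=2}^s(2\cos\theta_i-2\cos\theta_1)\ne0.
$$

To check it, consider the square matrix $\mathbf M$ with columns $C_0,\dots,C_s$,
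whose first row is $(\cos(\varphi_1+j\theta_1))_{j}$ and whose other rows are
$(\sin(\varphi_i+j\theta_i))_{j}$ for $1\le i\le s$. We apply the
Desnanot--Jacobi identity to the first two rows and to the first and last
columns. It shows that the left side of~\eqref{eq-caso} equals
$M(\varphi+\theta)\det\mathbf M$. Now replace $C_j$ by
$C_j-2\cos\theta_1\,C_{j-1}+C_{j-2}$, successively for $j=s,s-1,\dots,2$. In these
columns the first two rows become zero, and the row attached to $i\ge2$ becomes
$$
(2\cos\theta_i-2\cos\theta_1)\sin(\varphi_i+(j-1)\theta_i).
$$
The upper left $2\times2$ minor is $\sin\theta_1$. Hence
$\det\mathbf M=K\,M(\varphi+\theta)$, which proves~\eqref{eq-caso}.

We have $Y(\theta)=V(2\cos\theta_i)\prod_i\sin\theta_i\ne0$, and in the same way
$M(\theta)\ne0$. The functions $Y$ and $M$ are real-analytic and $\T$ is
connected, so their zero sets in $\T$ have measure zero. We can therefore choose
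$\varphi\in\T$ such that $M(\varphi+\theta)\ne0$ and $Y(\varphi+N\theta)\ne0$ for
all $N\ge0$. Put
$$
u_N=\frac{Y'(\varphi+N\theta)}{Y(\varphi+N\theta)}.
$$
By~\eqref{eq-caso},
$$
u_N-u_{N+1}
=\frac{K\,M(\varphi+(N+1)\theta)^2}{Y(\varphi+N\theta)\,Y(\varphi+(N+1)\theta)}.
$$
If $Y$ did not take both signs on $\T$, the sequence $(u_N)$ would be monotone,
with $u_1\ne u_0$. But $N\theta\to0$ in $\T$ along some sequence of integers
$N\to\infty$, and along that sequence $u_N\to u_0$. This is a contradiction.

\medskip
\emph{Second case: $\theta^*$ is not regular.}
We shall rescale $W^{(\nu)}$ along a line, and show that the limit has a zero of
odd order.

Let $\Sigma=\bigcup_i(\pm\theta_i^*+2\pi\Z)$. Let $U\subset\C$ be the union of
open discs of a common radius less than $\log2$, centred at the points of
$\Sigma$. We take the radius so small that the discs are disjoint and meet
$\pi\Z$ at most in their centres. Define $\psi$ on $U$ by $\psi(z)=z-z_0$ on the
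disc of centre $z_0$. This function is odd and $2\pi$-periodic.

Let $\OO$ be the ring of even $2\pi$-periodic holomorphic functions on $U$. Its
elements are the functions $g(z)=G(2\cos z)$ with $G$ holomorphic on $2\cos U$.
For $g_0,\dots,g_{s-1}\in\OO$ we write
$$
[g_0,\dots,g_{s-1}]=[G_0,\dots,G_{s-1}]_Q,\qquad
Q(x)=\prod_{i\le s}(x-2\cos\theta_i^*).
$$
This depends only on the classes of the $g_j$ modulo $D(z)=Q(2\cos z)$.

The function $\psi(z)/\sin z$ belongs to $\OO$. So it is congruent modulo $D$ to
$h(2\cos z)$, for a polynomial $h$ of degree less than $s$. Put
$$
f(z)=h(2\cos z)\sin z,\qquad B(z)=D(z)\sin z,
$$
so that
\begin{equation}\label{eq-cong}
\psi-f\in B\,\OO.
\end{equation}
We claim that $f\ne0$, and that its degree $d=1+\deg h$ as a trigonometric
polynomial satisfies
\begin{equation}\label{eq-degree}
\tfrac12(s+1)\le d\le s.
\end{equation}

Indeed, $B$ has $2s+2$ zeros in $\R/2\pi\Z$, counted with multiplicity. If
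$z_0\in\Sigma$ is a zero of multiplicity $\mu$, then~\eqref{eq-cong} gives
$f(z)=z-z_0+O((z-z_0)^\mu)$. Hence $f\cdot(f'-1)$ vanishes to order at least
$\mu$ at $z_0$. The zeros of $B$ outside $\Sigma$ are simple and lie in $\pi\Z$,
where $f$ vanishes. So $f\cdot(f'-1)$ has at least $2s+2$ zeros. Since $\theta^*$
is not regular, some $z_0\in\Sigma$ has $\mu\ge2$. At this point $f'(z_0)=1$, so
$f\ne0$. Thus $f\cdot(f'-1)$ is a trigonometric polynomial of degree exactly $2d$,
and has at most $4d$ zeros. This proves~\eqref{eq-degree}.

Now put $e=s-d$. Let $a_0=1$ if $e$ is even and $a_0=\frac12$ if $e$ is odd, and
define
$$
b=e-1+a_0,\qquad q=e-1+2a_0,\qquad\omega(z)=\sin(a_0z).
$$
Then $q$ is a positive \emph{odd} integer, and $0\le2b\le s-1$
by~\eqref{eq-degree}.

For large $\nu$, the small vector $\theta^{(\nu)}-\theta^*$ has its class in
$\T$, and so belongs to the Lie algebra of $\T$. Hence the whole line
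$$
\varphi^{(\nu)}(\tau)=-b\,\theta^{(\nu)}+\tau(\theta^{(\nu)}-\theta^*)\qquad(\tau\in\R)
$$
lies in $\T$ if $a_0=1$, and in $\theta^{(\nu)}/2+\T$ if $a_0=\frac12$. For fixed
$\tau$, consider
$$
g_j^{(\nu)}(z)=\frac{e^{\ii(\tau\psi(z)-bz)}E_j^{(\nu)}(e^{\ii z})
-e^{-\ii(\tau\psi(z)-bz)}E_j^{(\nu)}(e^{-\ii z})}{2\ii\,\omega(z)}.
$$
The numerator and the denominator are odd, and both are multiplied by
$(-1)^{2b}$ under $z\mapsto z+2\pi$. In particular the numerator vanishes at the
zeros of $\omega$ in $U$, and $g_j^{(\nu)}\in\OO$. For large $\nu$ we have
$\psi(\theta_i^{(\nu)})=\theta_i^{(\nu)}-\theta_i^*$, and therefore
\begin{equation}\label{eq-rescale}
\frac{W^{(\nu)}(\varphi^{(\nu)}(\tau))}
{V(2\cos\theta_i^{(\nu)})\prod_i\omega(\theta_i^{(\nu)})}
=\frac{\det\bigl(g_j^{(\nu)}(\theta_i^{(\nu)})\bigr)}{V(2\cos\theta_i^{(\nu)})}.
\end{equation}
By~\eqref{eq-bracket} and the continuity of the bracket, this tends, as
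$\nu\to\infty$, to the real number
$$
\Delta(\tau)=\Bigl[\frac{\sin(az+\tau\psi(z))}{\omega(z)}\ :\
a=-b,\,1-b,\dots,s-1-b\Bigr].
$$
The denominator on the left of~\eqref{eq-rescale} is real, non-zero and
independent of $\tau$. So if $\Delta$ takes both signs, then $W^{(\nu)}$ takes
both signs on the line $\varphi^{(\nu)}$ for large $\nu$, and we have the desired
contradiction.

It remains to study $\Delta$ near $0$. Below, $a$ always runs over $b+\Z$. Since
$b\le s-1-b$, both $a$ and $-a$ occur in the bracket when $0<a\le b$. We add the
entry of index $a$ to that of index $-a$, using
$$
\sin(az+\tau\psi)+\sin(-az+\tau\psi)=2\cos(az)\sin(\tau\psi).
$$
After this, each of the $q$ entries of index $\le0$ contains the factor
$\sin(\tau\psi)$. Hence, as $\tau\to0$, the quotient $\Delta(\tau)/\tau^q$ tends
to a non-zero multiple of the bracket of the $s$ functions
$$
\frac{\sin(az)}{\omega(z)}\quad(a_0\le a\le s-1-b),\qquad
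\frac{\cos(az)\,\psi(z)}{\omega(z)}\quad(1-a_0\le a\le b).
$$
Since $\cos(az)\sin z/\omega(z)\in\OO$, we may replace $\psi$ by $f$ here,
by~\eqref{eq-cong}. All these functions then become polynomials in $2\cos z$.
Those of the first family have exact degrees $a-a_0$, which run from $0$ to
$d-2a_0$. Those of the second have exact degrees $a+d-a_0$, which run from
$d-2a_0+1$ to $s-1$. Every degree less than $s$ occurs exactly once, so the
bracket is non-zero.

Thus $\Delta(\tau)\sim c\,\tau^q$ as $\tau\to0$, with $c\ne0$. As $q$ is odd,
$\Delta$ takes both signs, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-global}

Let $F\in\Hf_k(\Gamma_n)$ with $k_n\ge n+1$. We fix a prime $\ell$ and identify
$\C$ with $\overline\Q_\ell$. We write $\Frob_p$ for a geometric Frobenius element
and $\chi$ for the cyclotomic character, so that $\chi(\Frob_p)=1/p$. A
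continuous representation of $\mathrm{Gal}(\overline\Q/\Q)$ over
$\overline\Q_\ell$ will be said to have \emph{level one} if it is unramified
outside $\ell$ and crystalline at $\ell$. This property passes to sums, tensor
products, duals and subquotients. A character of level one is a power of $\chi$,
because one of its cyclotomic twists is unramified everywhere.

We use the following known results.

\medskip
(G1) \emph{Arthur's classification} (\cite{Ar}; see~\cite[\S9]{CR}
and~\cite[Ch.~8]{CL}). There are integers $n_i,d_i\ge1$ and self-dual cuspidal
automorphic representations $\pi_i$ of $\mathrm{PGL}_{n_i}$ over $\Q$, unramified
at all primes and regular algebraic up to a twist, such that for every $p$
\begin{equation}\label{eq-arthur}
c_p(F)=\bigsqcup_i\bigl\{\beta p^{(d_i-1)/2-j}\ \bigm|\ \beta\in c_p(\pi_i),\ 0\le j<d_i\bigr\}.
\end{equation}
Here $c_p(\pi_i)$ is the multiset of the $n_i$ Satake parameters of $\pi_i$.
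Their product is $1$.

\medskip
(G2) \emph{Purity and Galois representations} (\cite{Cl1,Cl2,Ca}
and~\cite[Th.~2.1.1]{BLGGT}; see~\cite[\S8.2]{CL}). For $\beta\in c_p(\pi_i)$, the
number $\beta p^{(d_i-1)/2}$ is algebraic, and all its conjugates have modulus
$p^{(d_i-1)/2}$. There is an integer $A$, independent of $p$, such that this
number has degree at most $A$ and becomes an algebraic integer when multiplied by
$p^A$. For $p\ne\ell$, these numbers are the eigenvalues of $\rho_i(\Frob_p)$,
for a representation $\rho_i$ of level one. The representation
$$
\rho=\bigoplus_i\bigoplus_{0\le j<d_i}\rho_i\otimes\chi^j,
$$
whose Frobenius eigenvalues are the elements of $c_p(F)$, has the $2n+1$ distinct
Hodge--Tate weights $0$ and $\pm(k_j-j)$, $1\le j\le n$.

\medskip
(G3) \emph{The spin representation} (Ta\"{\i}bi~\cite[Th.~2]{Ta}, composed with the
spin representation of $\mathrm{GSpin}_{2n+1}$). There is a representation
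$\sigma$ of level one and dimension $2^n$ such that
$\tr\sigma(\Frob_p)=p^{w/2}\lambda_F(p)$ for all $p\ne\ell$.

\medskip
By (G2), every $\beta$ in~\eqref{eq-arthur} has modulus $1$. Counting the
elements of $c_p(F)$ on the unit circle, we obtain
\begin{equation}\label{eq-s}
2s(F)+1=\sum_{d_i\text{ odd}}n_i,
\end{equation}
which does not depend on $p$. We write $s=s(F)$. Using~\eqref{eq-weyl}, we
arrange the parameters at each prime so that $|\alpha_i|=1$ for $i\le s$ and
$|\alpha_i|<1$ for $i>s$. Then $\alpha_{s+1},\dots,\alpha_n$ are the elements
of~\eqref{eq-arthur} with $j>(d_i-1)/2$. In particular, condition (c) of
Proposition~\ref{pr-osc} holds at every prime.

Call a set of primes \emph{negligible} if, for some $\delta>0$, it has
$O(x/(\log x)^{1+\delta})$ elements up to $x$. We need two lemmas, which are
proved at the end of the section. The first is standard. The second follows
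Serre's argument on Frobenius tori~\cite{Se2}.

\begin{lemma}\label{lm-conn}
Let $H$ be the Zariski closure of the image of a representation of level one.
Then $H$ is connected. If $X$ is a proper Zariski closed subset of $H$, stable
under conjugation, then the primes whose Frobenius elements map into $X$ form a
negligible set.
\end{lemma}

\begin{lemma}\label{lm-tori}
Suppose that $s\ge1$. There is a finite set of tori in $(\R/2\pi\Z)^s$ such that,
for every $p$ outside a negligible set, conditions \emph{(a)} and \emph{(b)} of
Proposition~\ref{pr-osc} hold with one of these tori.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-main}]
(1) Suppose that $s=0$. By~\eqref{eq-hecke} and Proposition~\ref{pr-pos}, it is
enough to show that $\alpha_0>0$ at every prime. Since $\ell$ is arbitrary, we may
assume that $p\ne\ell$.

The parameters $\alpha_1,\dots,\alpha_n$ are the eigenvalues of
$\rho^-(\Frob_p)$, where $\rho^-$ is the sum of the $\rho_i\otimes\chi^j$ with
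$(d_i-1)/2<j<d_i$. By (G3) and~\eqref{eq-satake}, we have
\begin{equation}\label{eq-spin}
\tr\sigma(\Frob_p)=p^{w/2}\alpha_0\,\det(1+\rho^-(\Frob_p)),
\end{equation}
and $(p^{w/2}\alpha_0)^2=\xi(\Frob_p)$, where $\xi=\chi^{-w}(\det\rho^-)^{-1}$.

Let $H$ be the Zariski closure of the image of $\sigma\oplus\rho^-\oplus\chi$. It
is connected by Lemma~\ref{lm-conn}. We view $\sigma$, $\rho^-$ and $\xi$ as
representations of $H$. By Chebotarev's theorem, the rational function
$$
\mu=\frac{\tr\sigma}{\det(1+\rho^-)}
$$
on $H$ satisfies $\mu^2=\xi$. As $H$ is a normal variety, $\mu$ is regular, and it
vanishes nowhere. Its value at the identity is $2^n/2^n=1$. By Rosenlicht's
theorem~\cite{Ro}, a nowhere vanishing regular function on a connected algebraic
group which equals $1$ at the identity is a character. So $\mu$ defines a Galois
character of level one, which must be a power of $\chi$.

Finally, the determinant in~\eqref{eq-spin} is non-zero, since all
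$|\alpha_i|<1$. Hence $p^{w/2}\alpha_0=\mu(\Frob_p)$ is an integral power of $p$,
and $\alpha_0>0$.

(2) Suppose that $s\ge1$. The first assertion follows from Lemma~\ref{lm-tori}
and Proposition~\ref{pr-osc}, because only finitely many tori occur.

For the second, note that $\lambda_F(p)=0$ implies $\det(1+\rho(\Frob_p))=0$ when
$p\ne\ell$. This is a closed condition which fails at the identity. So, by
Lemma~\ref{lm-conn}, the set $\mathscr Z$ of primes with $\lambda_F(p)=0$ is
negligible (compare the appendix of Kowalski and Saha to~\cite{RSW} for $n=2$).
In particular $\sum_{p\in\mathscr Z}1/p<\infty$.

Fix a prime power $p^r$ with $\lambda_F(p^r)<0$. The squarefree integers $m$
having no prime factor in $\mathscr Z\cup\{p\}$ have a positive density $D$. For
each of them, $\lambda_F(m)$ and $\lambda_F(mp^r)$ are non-zero and of opposite
signs. Each sign therefore occurs on a set of lower density at least $Dp^{-r}$.
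\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $F$ satisfies the Ramanujan conjecture at one prime, then $s(F)=n\ge1$. It
remains to see that $s(F)=0$ forces $n$ to be even. We use two further facts about
the decomposition (G1) of a holomorphic cusp form (see~\cite[\S9]{CR}
or~\cite[\S8.5]{CL}): $n_i$ is even whenever $d_i$ is even, and $d_i=1$ whenever
$n_id_i$ is odd. If $s(F)=0$, then by~\eqref{eq-s} exactly one $d_i$ is odd, and
for this index $n_i=1$, hence $d_i=1$. All other products $n_id_i$ are divisible by
$4$. Thus $2n+1=\sum_in_id_i\equiv1\pmod4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-conn}]
Every algebraic representation of $H$ is obtained from the given one by sums,
tensor products, duals and subquotients. So a faithful representation of the
component group $H/H^\circ$ gives a Galois representation of level one with finite
image. A crystalline representation with finite image is unramified. By
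Minkowski's theorem, $H/H^\circ$ is therefore trivial.

We may assume that $H\ne1$. The image $G$ of the Galois group is a compact
$\ell$-adic Lie group. As $H$ is connected, every coset of an open subgroup of $G$
is Zariski dense in $H$. Hence $G\cap X$ is a closed analytic subset of $G$ with
empty interior, and so has smaller dimension than $G$. For such a subset, stable
under conjugation, Serre's form of the Chebotarev theorem \cite[Th.~10]{Se1} gives
the bound $O(x/(\log x)^{1+\delta})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-tori}]
Let $H$ be the Zariski closure of the image of $\rho$. By Sen's
theorem~\cite{Sen}, the Lie algebra of $H$ contains, after extension of scalars,
an operator whose eigenvalues are the Hodge--Tate weights of $\rho$. These are
distinct, so the elements of $H$ with a repeated eigenvalue form a proper closed
subset. By Lemma~\ref{lm-conn}, condition (a) holds outside a negligible set.

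For $a\in\Z^s$, write $\alpha^a=\alpha_1^{a_1}\cdots\alpha_s^{a_s}$, and let
$$
\Lambda_p=\{a\in\Z^s\mid\alpha^a\text{ is a root of unity}\}.
$$
The group $\Z^s/\Lambda_p$ is torsion-free. The field
$K_p=\Q(\alpha_1,\dots,\alpha_s)$ has bounded degree by (G2). Since $\alpha_i$ and
$\alpha_i^{-1}$ both belong to $c_p(F)$, it also follows from (G2) that the
$\alpha_i$ are units away from $p$, and that $v(\alpha_i)$ is bounded for every
valuation $v$ of $K_p$ with $v(p)=1$. The denominator of $v(\alpha_i)$ is at most
$[K_p:\Q]$. Hence the vectors
$$
(v(\alpha_1),\dots,v(\alpha_s))\qquad(v\mid p)
$$
lie in a finite subset of $\Q^s$ which does not depend on $p$. All conjugates of
$\alpha^a$ have modulus $1$. So, by Kronecker's theorem, $a\in\Lambda_p$ if and
only if $a$ is orthogonal to these vectors for all $v\mid p$. It follows that only
finitely many lattices $\Lambda_p$ occur.

Fix a basis of each of these lattices. If $a$ belongs to the basis of $\Lambda_p$,
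then $\alpha^a$ is a root of unity of bounded degree, and so lies in a fixed
finite set. For each basis vector $a$ and each $\zeta\ne1$ in this set, consider
the function on $H$ given by
$$
g\longmapsto\prod_{1\le i_1,\dots,i_s\le2n+1}
\bigl(y_{i_1}^{a_1}\cdots y_{i_s}^{a_s}-\zeta\bigr),
$$
where $y_1,\dots,y_{2n+1}$ are the eigenvalues of $g$. It is a regular class
function, and it does not vanish at the identity. By Lemma~\ref{lm-conn}, outside
a negligible set of primes none of these finitely many functions vanishes at
$\rho(\Frob_p)$.

For such a prime, we have $\alpha^a=1$ exactly when $a\in\Lambda_p$. The closure
of the group generated by $\theta$ is then
$$
\{\varphi\in(\R/2\pi\Z)^s\mid a\cdot\varphi=0\text{ for all }a\in\Lambda_p\}.
$$
This group is connected because $\Z^s/\Lambda_p$ is torsion-free, and it belongs
to a finite set. This proves (b).
\end{proof}

\end{document}
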